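\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ee}{\mathcal E}
\newcommand{\bE}{\mathbf E}
\newcommand{\per}{\operatorname{per}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\se}{\stackrel{s}{\hookrightarrow}}
\newcommand{\er}{\hfill$\Diamond$}

\title{Four-dimensional embedding capacities in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of deciding whether one four-dimensional ellipsoid embeds symplectically into another, and more generally whether a concave toric domain embeds into a convex one. For rational data, the known procedures take time exponential in the number of digits of the input. We give a polynomial time algorithm. We also compute the optimal scaling factor exactly in polynomial time, together with an exceptional class that determines it whenever it exceeds the volume bound. The main step is to show that Cremona reduction can be organized into rounds, each of which either ends the process or lowers the degree by a fixed proportion, however many balls are present. It follows that the infinitely many inequalities between ECH capacities can be checked together in polynomial time, although we show that computing one ECH capacity is NP-hard.
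\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview of results}
For symplectic four-manifolds $X$ and $Y$, the {\bf embedding capacity} is
$$
c(X,Y):=\inf\{\lambda>0 \mid X\se \lambda Y\},
$$
where $\lambda Y$ is $Y$ with its form multiplied by $\lambda$, and $\se$ denotes a symplectic embedding. It is at least the {\bf volume bound} $V(X,Y):=\sqrt{\vol X/\vol Y}$.

A region $\Omega\subset\R^2_{\ge0}$ determines an open toric domain $X_\Omega$, the interior of the set of $(z_1,z_2)\in\C^2$ with $(\pi|z_1|^2,\pi|z_2|^2)\in\Omega$. We take $\Omega$ to be a polygon with rational vertices, bounded by a segment on each axis and a path joining their ends. The domain is {\bf convex} if $\Omega$ is convex, and {\bf concave} if the path is the graph of a convex function. The ellipsoid $E(a,b)$, given by the triangle with legs $a,b$, is both, as is the ball $B(a)=E(a,a)$. The polydisk $P(a,b)$, given by a rectangle, is convex.

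McDuff \cite{Mc1} converted the embedding problem for ellipsoids into a ball packing problem, and Cristofaro-Gardiner \cite{CG} did the same for concave domains in convex ones. Ball packings can be tested by Cremona reduction; see \cite{LiLi,MS,BP,KK}. Alternatively, one can compare ECH capacities \cite{Mc2,CG}, which for rational ellipsoids amounts to comparing Ehrhart quasipolynomials \cite{CK}. These criteria underlie the computation of $z\mapsto c(E(1,z),B(1))$ by McDuff and Schlenk \cite{MS}, and the later work on infinite staircases such as \cite{CHMP,BHM}.

None of them is efficient. The number of balls, the number of Cremona moves and the periods of the quasipolynomials can all be exponential in the number of digits of the data. To our knowledge, no polynomial time procedure was known even for two ellipsoids. We give one for the whole class of problems.

An {\bf instance} is a pair $(X,Y)$ in which $Y$ is a convex domain and $X$ is either a concave domain or a finite disjoint union of open balls of rational sizes. A polygon is given by its vertices. A union of balls is given by the distinct sizes and the number of balls of each size. All numbers are written in binary, and {\bf polynomial time} means deterministic time polynomial in the total number of bits. Thus the number of vertices is not fixed, and the number of balls may be exponentially large.

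\begin{thm}\label{thm:decide}
There is a polynomial time algorithm that, given an instance $(X,Y)$, decides whether $X\se Y$. If there is no embedding although $\vol X\le\vol Y$, it returns an exceptional class that obstructs the embedding.
\end{thm}

This is proved in \S\ref{ss:proofs}. Exceptional classes are defined in \S\ref{ss:cremona}; they are returned in the block form of Definition~\ref{def:block}. Our second result, proved in \S\ref{ss:capacity}, finds the capacity itself.

\begin{thm}\label{thm:compute}
There is a polynomial time algorithm that, given an instance $(X,Y)$, decides whether $c(X,Y)=V(X,Y)$. If not, then $c(X,Y)$ is rational, and the algorithm returns this number and an exceptional class whose obstruction equals it.
\end{thm}

In particular, the ellipsoid embedding function $z\mapsto c(E(1,z),Y)$ can be evaluated exactly at rational points, and the packing number of $Y$ by $k$ equal balls can be found in time polynomial in $\log k$ and the size of $Y$.

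The same method separates true exceptional classes from other solutions of the numerical equations that they satisfy. For instance, it decides whether a quasi-perfect class in the sense of \cite{BHM} is perfect.

\begin{thm}\label{thm:exc}
One can decide in polynomial time whether an integer vector, given in block form, is an exceptional class.
\end{thm}

Since ECH capacities are sharp for these problems, Theorem~\ref{thm:decide} checks infinitely many inequalities between them. Unless $\mathrm P=\mathrm{NP}$, it cannot be replaced by an efficient procedure for evaluating the individual terms. We prove the following in \S\ref{ss:ech}.

\begin{thm}\label{thm:ech}
{\rm (i)} For $X$ concave and $Y$ convex, one can decide in polynomial time whether the ECH capacities satisfy $c_k(X)\le c_k(Y)$ for all $k\ge0$.

{\rm (ii)} Computing $c_k(X)$, given a concave domain $X$ and an integer $k$ in binary, is NP-hard.
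\end{thm}

Earlier algorithmic work on capacities of polytopes concerns the Ekeland--Hofer--Zehnder capacity. Chaidez and Hutchings \cite{CH} compute it in dimension four, and Leipold and Vallentin \cite{LV} show that it is NP-hard when the dimension varies.

The proofs of Theorems~\ref{thm:decide}--\ref{thm:exc} rest on Proposition~\ref{prop:contract}. Cremona reduction is slow when one multiplicity dominates, and also when nine multiplicities are close to a third of the degree. In each situation a long run of moves can be performed at once. Both shortcuts are classical: one is a de Jonqui\`eres transformation, as in the algorithm studied by Blanc and Furter \cite{BF}, and the other is a translation in the affine Weyl group of $E_8$. The new point is that, for any number of balls, one of the two either finishes the reduction or removes at least $1/120$ of the degree.

\begin{rmk}
(i) The proof of Theorem~\ref{thm:compute} applies unchanged to ball packings of a blowup of $\C P^2$ with a given rational symplectic class. There the criterion of Proposition~\ref{prop:crit} holds with strict inequalities \cite{MP,LiLiu}, which gives the same infimum.

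(ii) The function $c_Y(z)=c(E(1,z),Y)$ is nondecreasing, and $c_Y(tz)\le t\,c_Y(z)$ for $t\ge1$. So for real $z$ one obtains $c_Y(z)$ to $n$ bits of relative precision in polynomial time from $O(n)$ bits of $z$. We make no claim about deciding exact equalities for irrational data.\er
\end{rmk}

\subsection{Organization of the paper}
In \S\ref{sec:crit} we recall the embedding criterion, bound the degree of an obstructing class, and show that weight expansions have short descriptions. Section~\ref{sec:fast} contains the reduction algorithm and the proofs of Theorems~\ref{thm:decide} and~\ref{thm:exc}. In \S\ref{sec:cap} we combine the algorithm with the degree bound to compute capacities, and then turn to ECH.

\section{Embedding criteria from exceptional classes}\label{sec:crit}

This section turns an instance into a question about one integer vector. The vector may be exponentially long, so we also explain how to store it.

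\subsection{Cremona moves and admissible vectors}\label{ss:cremona}
A {\bf vector} is a real sequence $v=(d;m_1,m_2,\dots)$ with finitely many nonzero terms. We call $d$ its {\bf degree} and the $m_i$ its {\bf entries}, and write $m^{\times k}$ for $k$ consecutive copies of $m$. Put
$$
v\cdot v'=dd'-\sum_i m_im_i',\qquad \per(v)=3d-\sum_i m_i .
$$
For distinct indices $i,j,k$, the {\bf Cremona move} $\Cr_{ijk}$ subtracts the number
$$
\delta=m_i+m_j+m_k-d
$$
from each of $d,m_i,m_j,m_k$. We say that the move is {\bf lowering} at $v$ if $\delta>0$. Let $W$ be the group generated by Cremona moves and finite permutations of the entries. It is generated by reflections in vectors of square $-2$. It preserves integrality, the pairing, the function $\per$, and the {\bf forward cone} $\{v\mid v\cdot v\ge0,\ d>0\}$.

Let $E_i$ be the vector of degree $0$ whose only nonzero entry is $-1$ in place $i$, so that $v\cdot E_i=m_i$. The set $\Ee$ of {\bf exceptional classes} is the orbit $WE_1$. These are the classes of exceptional spheres in blowups of $\C P^2$; see \cite{LiLi} and \cite[\S1.2]{MS}. Each $\bE=(e;k_1,k_2,\dots)\in\Ee$ satisfies
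\begin{equation}\label{eq:dioph}
\bE\cdot\bE=-1,\qquad \per(\bE)=1.
\end{equation}
By positivity of intersections, either $\bE$ is one of the $E_i$, or $e>0$ and all $k_i\ge0$. In the second case \eqref{eq:dioph} gives $k_i\le e$.

\begin{defn}
A vector $v$ is {\bf admissible} if it lies in the forward cone and $v\cdot\bE\ge0$ for all $\bE\in\Ee$. It is {\bf ordered} if $m_1\ge m_2\ge\dots\ge0$, and {\bf reduced} if in addition $m_1+m_2+m_3\le d$.
\end{defn}

Admissibility is invariant under $W$. The next fact is standard \cite{LiLi}.

\begin{lemm}\label{lem:reduced}
If $v$ is reduced, then $v\cdot\bE\ge0$ for all $\bE\in\Ee$.
\end{lemm}
\begin{proof}
This is clear for $\bE=E_i$. Otherwise $0\le k_i\le e$ and $\sum k_i<3e$, so $\sum k_im_i\le e(m_1+m_2+m_3)\le ed$.
\end{proof}

The following estimate uses the error vector introduced in \cite[\S2]{MS}, and adapted to other targets in \cite{CHMP,BHM}.

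\begin{lemm}\label{lem:degree}
Let $v$ lie in the forward cone and have at most $n$ nonzero entries. If $\bE\in\Ee$ has degree $e>0$ and $v\cdot\bE<0$, then
$$
e\le\frac{d}{2|v\cdot\bE|}\qquad\text{and}\qquad e\,|\per(v)|\le d\,(1+\sqrt n).
$$
In particular, $e\le d/2$ if $v$ is integral.
\end{lemm}
\begin{proof}
Put $\varepsilon_i=k_i-\frac ed m_i$. Expanding and using \eqref{eq:dioph}, we find
$$
\sum_i\varepsilon_i^2=1+\frac{2e}d\,v\cdot\bE-\frac{e^2}{d^2}\,v\cdot v\ \le\ 1-\frac{2e}d\,|v\cdot\bE| .
$$
This gives the first inequality, and shows that $\sum\varepsilon_i^2<1$. If $m_i=0$, then $\varepsilon_i$ is an integer and so vanishes. Hence $|\sum\varepsilon_i|\le\sqrt n$. The second inequality now follows from $1=\per(\bE)=\frac ed\per(v)-\sum\varepsilon_i$.
\end{proof}

\subsection{Weight expansions}\label{ss:weights}
Describe a concave polygon by the list $S$ of pairs $(a,b)$ of positive numbers, one for each edge vector $(a,-b)$ of its upper boundary. The largest triangle $\{x,y\ge0,\ x+y\le w\}$ in the polygon has size
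$$
w(S)=\sum_{(a,b)\in S}\min(a,b).
$$
Its complement has at most two pieces. These are integral affine images of the concave polygons with lists
$$
S^+=\{(a,b-a)\mid (a,b)\in S,\ b>a\},\qquad S^-=\{(a-b,b)\mid (a,b)\in S,\ a>b\}.
$$
The {\bf weights} of $S$ are $w(S)$ together with the weights of $S^+$ and $S^-$; the empty list has none. This is the weight expansion of \cite{CCFHR}.

Any sequence $w_1\ge\dots\ge w_p>0$ arises in this way. Indeed, with $w_{p+1}=0$, the recursion shows that it is the weight expansion of
\begin{equation}\label{eq:realize}
S=\{(t_j,jt_j)\mid t_j:=w_j-w_{j+1}>0\}.
\end{equation}

For a convex polygon $\Omega$, let $b$ be the maximum of $x+y$ on $\Omega$. The complement of $\Omega$ in the triangle of size $b$ again has at most two pieces, each an integral affine image of a concave polygon. Let $b_1,\dots,b_q$ be all the weights of these pieces.

Given an instance $(X,Y)$, let $w_1,\dots,w_p$ be the weights of $X$, or the sizes of its balls, and let $b,b_1,\dots,b_q$ come from $Y$. Put
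$$
v_\lambda=(\lambda b;\ \lambda b_1,\dots,\lambda b_q,\ w_1,\dots,w_p).
$$
Comparing areas shows that $v_\lambda\cdot v_\lambda\ge0$ exactly when $\lambda\ge V(X,Y)$.

\begin{prop}\label{prop:crit}
$X\se\lambda Y$ if and only if $v_\lambda$ is admissible.
\end{prop}
\begin{proof}
This combines two known theorems. First, open balls of sizes $m_1,\dots,m_n$ embed disjointly in the open ball $B(d)$ if and only if $(d;m_1,\dots,m_n)$ is admissible \cite{MP,Bi,LiLiu,Mc1}. Second, a concave $X$ embeds in $\lambda Y$ if and only if the open balls of sizes $w_i$ and $\lambda b_j$ embed disjointly in $B(\lambda b)$ \cite[\S2]{CG}.

The second statement also holds when $X$ is a union of balls. It is necessary because the complement of $\lambda Y$ in $B(\lambda b)$ contains disjoint balls of sizes $\lambda b_j$. It is sufficient because $X$ embeds in the concave domain \eqref{eq:realize} with the same weights; see \cite{CCFHR,CG}.
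\end{proof}

\begin{defn}\label{def:block}
A {\bf block form} of an integer vector consists of its degree and a list of pairs $(m,k)$, each standing for a block $m^{\times k}$ of consecutive entries. The remaining entries are zero, and all numbers are written in binary.
\end{defn}

Scaling $X$ and $Y$ by a common denominator changes neither $c(X,Y)$ nor $V(X,Y)$, and increases the number of bits polynomially. So from now on we assume that all vertices and ball sizes are integral.

\begin{lemm}\label{lem:weights}
The sequences $(w_i)$ and $(b_j)$ can be computed in block form in polynomial time.
\end{lemm}
\begin{proof}
It suffices to treat a concave polygon with list $S$. Suppose first that $b>a$ for every pair in $S$, and let $k=\min_S(\lceil b/a\rceil-1)\ge1$. The next $k$ steps of the recursion each produce the weight $\sum_S a$, and they leave the list $\{(a,b-ka)\}$. We perform them as a single step. For a pair attaining the minimum we have $b-ka\le a$, and hence $b-ka\le b/2$. If $a>b$ for every pair, we proceed symmetrically. In all other cases we perform one ordinary step, which either splits the list into two nonempty lists or discards a pair.

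Put $\Phi(S)=2|S|-1+\sum_S\log_2(ab)\ge1$ for nonempty $S$, and $\Phi(\emptyset)=0$. Each of our steps outputs one block, and lowers the sum of $\Phi$ over the pending lists by at least $1$. So there are at most $\Phi(S)$ steps. The numbers in the lists never increase.
\end{proof}

\section{Fast Cremona reduction}\label{sec:fast}

The usual algorithm orders the entries, applies $\Cr_{123}$ if it is lowering, and repeats. We replace $\Cr_{123}$ by one of two longer moves. They are constructed in \S\ref{ss:long}, and \S\ref{ss:contract} shows that together they always make definite progress.

\subsection{Two long moves}\label{ss:long}
Throughout \S\ref{ss:long} and \S\ref{ss:contract}, $v=(d;m_1,m_2,\dots)$ is integral and ordered but not reduced, has $d>0$, and satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $v\cdot v\ge0$;
\item[(b)] $v\cdot v=-1$, $\per(v)=1$ and $d\ge19$.
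\end{itemize}
Case (b) is needed only for Theorem~\ref{thm:exc}. In both cases,
\begin{equation}\label{eq:standing}
m_1\le d,\qquad m_{10}\le\tfrac{19}{60}\,d,\qquad \ell:=3d-\sum_{i=1}^9m_i>0.
\end{equation}
The first inequality is clear. The second follows from $10m_{10}^2\le\sum m_i^2\le\frac{361}{360}d^2$. In case (b) we have $\ell\ge\per(v)=1$. In case (a) the Cauchy--Schwarz inequality gives $\ell\ge0$, with equality only if $m_1=\dots=m_9=d/3$; but then $v$ would be reduced.

\begin{lemm}\label{lem:J}
There is a vector $J(v)=(d';m_1',m_2',\dots)$, obtained from $v$ by lowering moves, such that
$$
m_1'+m_i'+m_j'\le d'\qquad\text{for all }1<i<j.
$$
Up to the order of its entries, it can be computed in block form in polynomial time.
\end{lemm}
\begin{proof}
Put $f=d-m_1\ge0$, and let $s\ge1$ be the largest integer with $m_{2s}+m_{2s+1}>f$. Apply $\Cr_{1,2i,2i+1}$ for $i=1,\dots,s$. Each move preserves $f$, and so is lowering, with $\delta=m_{2i}+m_{2i+1}-f$. It replaces $(m_{2i},m_{2i+1})$ by $(f-m_{2i+1},f-m_{2i})$. Up to order, the total effect is therefore
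\begin{equation}\label{eq:J}
m_i\mapsto f-m_i\quad(2\le i\le 2s+1),\qquad (d,m_1)\mapsto(d-\Delta,\,m_1-\Delta),
\end{equation}
where $\Delta=\sum_{i=2}^{2s+1}m_i-sf$.

We must check that any two new entries, other than the first, have sum at most $f$. Two changed entries have sum at most $2f-m_{2s}-m_{2s+1}<f$. Two unchanged entries have sum at most $m_{2s+2}+m_{2s+3}\le f$. A changed and an unchanged entry have sum $f-m_i+m_j$ with $i<j$, which is at most $f$.

Finally, $s$ is found by binary search, and \eqref{eq:J} is applied block by block after cutting the list at two places.
\end{proof}

\begin{lemm}\label{lem:H}
There is a vector $H(v)=(d';m_1',m_2',\dots)$, obtained from $v$ by lowering moves that involve only the first nine entries, such that
$$
m_i'+m_j'+m_k'\le d'\qquad\text{for all }i<j<k\le9.
$$
Up to the order of these entries, it can be computed by a bounded number of arithmetic operations on numbers with $O(\log d)$ bits.
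\end{lemm}
\begin{proof}
We work with $u=(d;m_1,\dots,m_9)$. Put
$$
\alpha_0=(1;1,1,1,0^{\times6}),\qquad \alpha_i=E_i-E_{i+1}\ \ (1\le i\le8),\qquad \kappa=(3;1^{\times9}).
$$
The reflection in $\alpha_0$ is $\Cr_{123}$, and it is lowering exactly when $u\cdot\alpha_0<0$. The reflections in the other $\alpha_i$ are transpositions. The group $W_9$ that they generate fixes $\kappa$, and so preserves $u\cdot\kappa=\ell$.

The vectors $\alpha_0,\dots,\alpha_7$ span a negative definite $E_8$ lattice $\Lambda$, and $\alpha_8=\kappa-\theta$, where $\theta\in\Lambda$ is the highest root. We can write uniquely
$$
u=\ell\,x+\ell E_9+h\kappa,\qquad x\in\Lambda\otimes\R,\quad h\in\R.
$$
Since $\ell>0$, the number $h$ is determined by $x$, $\ell$ and $u\cdot u$. So we may follow the orbit of $u$ by following $x$.

On $x$, the reflections in $\alpha_0,\dots,\alpha_7$ act linearly, and the reflection in $\alpha_8$ acts as the reflection in the hyperplane $x\cdot\theta=1$. Thus $W_9$ acts as the affine Weyl group $\Lambda\rtimes W(E_8)$. The conditions $u\cdot\alpha_i\ge0$, $0\le i\le8$, say that $x$ lies in a closed alcove $A$. We use three standard facts \cite[Ch.~4]{Hum}. The action is properly discontinuous. Each orbit meets $A$ exactly once. This point is reached after finitely many steps if one repeatedly reflects in any $\alpha_i$ with $u\cdot\alpha_i<0$.

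Let $u^+$ be the vector in the orbit of $u$ that corresponds to the point in $A$. By the third fact, $u^+$ is obtained by lowering moves and transpositions. Moving the transpositions to the end, we obtain a sequence of lowering moves whose result is $u^+$ up to order. This defines $H(v)$, and the required inequalities hold because $u^+\cdot\alpha_i\ge0$ for all $i$.

By the second fact, we may compute $u^+$ along any other route. Translation of $x$ by $\alpha\in\Lambda$ is effected by the element
\begin{equation}\label{eq:trans}
t_\alpha(u)=u+(u\cdot\kappa)\,\alpha-\Bigl(u\cdot\alpha+\tfrac12(u\cdot\kappa)(\alpha\cdot\alpha)\Bigr)\kappa
\end{equation}
of $W_9$. By rounding the coordinates of $x$, which are $O(d)$, choose $\alpha$ so that $x+\alpha$ lies in the compact set $\{\sum_{i=0}^7c_i\alpha_i\mid |c_i|\le\frac12\}$. By the first fact, there is a fixed finite subset of $W_9$, independent of $v$, that contains an element taking any given point of this set into $A$. We apply $t_\alpha$ and then try each of these elements.
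\end{proof}

\begin{ex}
(i) The problem $E(1,2k)\se P(1,k)$ has size $O(\log k)$ and leads to the vector $(k+1;k,1^{\times(2k+1)})$. The usual algorithm needs $k$ moves, each lowering the degree by $1$, to reach $(1;1)$. The move $J$ gets there at once. For large $k$, the move $H$ lowers the degree by only $4$.

(ii) For $v=\bigl(9k^2+1;\ 3k^2+3k,\ (3k^2)^{\times7},\ 3k^2-3k\bigr)$, the move $J$ lowers the degree by only $9k-3$. On the other hand, $v$ is the image of $(1;0)$ under a translation \eqref{eq:trans}, so $H(v)=(1;0)$.\er
\end{ex}

\subsection{The contraction estimate}\label{ss:contract}
Neither long move contracts the degree uniformly on its own. The next result shows that we can always choose one that does, or that ends the reduction.

\begin{prop}\label{prop:contract}
Put $v'=J(v)$ if $m_1-m_4\ge d/120$, and $v'=H(v)$ otherwise. Then either $d'<\frac{119}{120}\,d$, or any three entries of $v'$ have sum at most $d'$.
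\end{prop}
\begin{proof}
Suppose that $\Delta:=d-d'\le d/120$. A lowering move subtracts from three entries the same positive amount that it subtracts from the degree. Since $v'$ is obtained from $v$ by lowering moves, without reordering, we have
\begin{equation}\label{eq:mono}
m_i-\Delta\ \le\ m_i'\ \le\ m_i\qquad\text{for all }i.
\end{equation}

If $m_1-m_4\ge d/120$, then \eqref{eq:mono} gives
$$
m_1'\ \ge\ m_1-\Delta\ \ge\ m_4\ \ge\ m_i'\qquad\text{for all }i\ge4.
$$
A triple of indices that omits $1$ contains some $i\ge4$, and replacing $i$ by $1$ does not decrease the sum of the entries. So the claim follows from Lemma~\ref{lem:J}.

Now suppose that $m_1-m_4<d/120$. Because $v$ is not reduced, $m_1>d/3$. Hence \eqref{eq:standing} gives
$$
(m_1-m_4)+(m_3-m_{10})\ \ge\ m_1-m_{10}\ >\ \frac d3-\frac{19d}{60}=\frac d{60},
$$
so that $m_3-m_{10}>d/120\ge\Delta$. By \eqref{eq:mono},
$$
m_i'\ \ge\ m_3-\Delta\ >\ m_{10}\ \ge\ m_j'\qquad\text{for all }i\le3,\ j\ge10.
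$$
In any triple we may therefore replace each index $j\ge10$ by an unused index in $\{1,2,3\}$ without decreasing the sum. So the claim follows from Lemma~\ref{lem:H}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:decide} and~\ref{thm:exc}}\label{ss:proofs}

\begin{prop}\label{prop:alg}
Given an integer vector $v$ in the forward cone, in block form, one can decide in polynomial time whether $v$ is admissible. If it is not, one can find in polynomial time the block form of a class $\bE\in\Ee$ with $v\cdot\bE<0$.
\end{prop}
\begin{proof}
Repeat the following round.
\begin{enumerate}
\item If some entry is negative, stop and reject.
\item Order the entries by permuting the blocks. If the vector is reduced, stop and accept.
\item Replace the vector by the vector $v'$ of Proposition~\ref{prop:contract}, computed up to order.
\end{enumerate}
Every step applies an element of $W$. Hence the vector stays integral and in the forward cone, and condition (a) holds whenever we reach step (3). The answer is correct by Lemma~\ref{lem:reduced} and the invariance of admissibility.

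Let $d$ be the initial degree. If the second alternative of Proposition~\ref{prop:contract} holds in some round, then the algorithm stops in the next. Otherwise the degree drops by a factor $119/120$. As the degree is a positive integer, there are at most $2+120\ln d$ rounds.

The degree never exceeds $d$. So at the start of every round, the entries have absolute value at most $d$, and at most $d^2$ of them are nonzero. Each round adds at most ten blocks. With Lemmas~\ref{lem:J} and~\ref{lem:H}, this shows that the running time is polynomial.

Suppose that the algorithm rejects, at a vector $gv$ with $g\in W$ whose $j$th entry is negative. Then $\bE=g^{-1}E_j$ satisfies $v\cdot\bE<0$. We compute it by undoing the rounds in reverse order. Each round is a permutation of polynomially many intervals, followed either by the linear involution \eqref{eq:J} for a recorded value of $s$, or by a recorded $10\times10$ matrix with entries of $O(\log d)$ bits. The inverses of these maps can be applied to a vector in block form in polynomial time, and each adds only polynomially many blocks, the bound depending on $v$ alone. At the start of each round, the class being computed pairs negatively with the vector of that round. By Lemma~\ref{lem:degree} its degree is at most $d/2$, so the numbers involved stay polynomially long.
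\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
Compute $v_1$ in block form by Lemma~\ref{lem:weights}. If $v_1\cdot v_1<0$, then $\vol X>\vol Y$ and there is no embedding. Otherwise apply Propositions~\ref{prop:alg} and~\ref{prop:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exc}]
Reject unless the vector satisfies \eqref{eq:dioph}. Then repeat the following round.

If $d\le0$, accept exactly when the vector is some $E_i$. If $d>0$ and some entry is negative, reject. Otherwise order the entries. If $d<19$, the vector belongs to a fixed finite set, since its entries are nonnegative integers with sum $3d-1$; we look up the answer. If the vector is reduced, reject: it has square $-1$, so by Lemma~\ref{lem:reduced} it is not in $\Ee$. In the remaining case condition (b) holds, and we replace the vector by $v'$.

All replacements are made by elements of $W$, so the answer is correct. The bounds on the number of rounds and on their cost follow as in Proposition~\ref{prop:alg}.
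\end{proof}

\section{Computing capacities}\label{sec:cap}

Proposition~\ref{prop:alg} lets us approximate $c(X,Y)$ by bisection. To obtain its exact value we need a bound on its denominator, which comes from Lemma~\ref{lem:degree}. We then compare the result with the cost of computing ECH capacities.

\subsection{Proof of Theorem~\ref{thm:compute}}\label{ss:capacity}
Abbreviate $c=c(X,Y)$ and $V=V(X,Y)$, and let $y=(b;b_1,\dots,b_q,0,\dots)$. For $\bE=(e;k_1,k_2,\dots)\in\Ee$ put $w(\bE)=\sum_{i=1}^pk_{q+i}w_i$. Then
$$
v_\lambda\cdot\bE=\lambda\,y\cdot\bE-w(\bE).
$$
Since $X\se\lambda Y$ for all large $\lambda$, Proposition~\ref{prop:crit} shows that $y\cdot\bE\ge0$ for all $\bE$, with strict inequality if $w(\bE)>0$. In the latter case $e>0$, and we define the {\bf obstruction} of $\bE$ to be
$$
\mu(\bE)=\frac{w(\bE)}{y\cdot\bE}.
$$
Thus $c=\max\bigl(V,\sup_\bE\mu(\bE)\bigr)$, and $v_\lambda$ is admissible exactly when $\lambda\ge c$. Put
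$$
N=\max\Bigl(2,\ b,\ \sum_i w_i\Bigr),\qquad Q=8N^8 .
$$
These integers have polynomially many bits.

\begin{lemm}\label{lem:height}
If $\mu(\bE)>V$, then $w(\bE)$ and $y\cdot\bE$ are positive integers that are at most $Q$.
\end{lemm}
\begin{proof}
Let $A=y\cdot y$ and $B=\sum w_i^2$. These are integers in $[1,N^2]$, and $V=\sqrt{B/A}\le N$. The vector $v_V$ lies in the forward cone and has degree $Vb\le N^2$. It has $p+q\le N+N^2\le2N^2$ nonzero entries. By hypothesis, $v_V\cdot\bE<0$.

If $V$ is rational, then $AV=\sqrt{AB}$ is an integer that is at most $N^2$. So $Av_V$ is an integer vector of degree at most $N^3$, and Lemma~\ref{lem:degree} gives $e\le N^3/2$.

If $V$ is irrational, write $\per(v_V)=VP-T$, where $P=3b-\sum b_j\le3N$ and $T=\sum w_i\in[1,N]$ are integers. If $P\le0$, then $|\per(v_V)|\ge1$. If $P>0$, then $BP^2-AT^2$ is a nonzero integer, so
$$
|\per(v_V)|=\frac{|BP^2-AT^2|}{A\,(VP+T)}\ \ge\ \frac1{4N^4}.
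$$
Either way, Lemma~\ref{lem:degree} gives $e\le N^2(1+\sqrt2N)\cdot4N^4\le8N^7$.

In all cases $e\le 8N^7$. Since $0\le k_i\le e$, we get $y\cdot\bE\le eb\le Q$ and $w(\bE)\le e\sum w_i\le Q$.
\end{proof}

\begin{cor}\label{cor:height}
We have $c\le Q$. If $c>V$, then $c=\mu(\bE)$ for some $\bE\in\Ee$, and $c$ is a fraction with denominator at most $Q$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:height}, the obstructions take only finitely many values greater than $V$, all of them at most $Q$. Also $V\le N\le Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compute}]
For rational $\lambda>0$ we can test whether $\lambda\ge c$ in polynomial time: compare $\lambda^2$ with $V^2$, clear denominators in $v_\lambda$, and apply Proposition~\ref{prop:alg}. With $O(\log Q)$ such tests, bisection yields a closed interval $I\subset[0,Q]$ that contains $c$ and has length less than $Q^{-2}$.

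Distinct fractions with denominators at most $Q$ differ by at least $Q^{-2}$. So $I$ contains at most one such fraction $\rho$, and continued fractions find it, or show that there is none, in polynomial time \cite[Ch.~6]{Sch}. If there is none, or if $\rho\le V$, then $c=V$ by Corollary~\ref{cor:height}.

Suppose that $\rho>V$. Then
$$
\rho-V=\frac{\rho^2-V^2}{\rho+V}\ \ge\ \frac1{Q^2N^2\cdot2Q}\ >\ Q^{-4},
$$
so $\lambda:=\rho-Q^{-4}$ exceeds $V$. We run one more test, at $\lambda$. If $v_\lambda$ is admissible, then $c<\rho$, and Corollary~\ref{cor:height} gives $c=V$.

If $v_\lambda$ is not admissible, then $c>V$, and hence $c=\rho$. In this case Proposition~\ref{prop:alg} returns a class $\bE$ with $v_\lambda\cdot\bE<0$, so that $\rho-Q^{-4}<\mu(\bE)\le\rho$. By Lemma~\ref{lem:height}, $\mu(\bE)$ has denominator at most $Q$. Therefore $\mu(\bE)=\rho=c$.
\end{proof}

\subsection{Obstructions from ECH capacities}\label{ss:ech}
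We use two known facts. By \cite[Theorem~1.2]{CG}, a concave domain $X$ embeds in a convex domain $Y$ if and only if $c_k(X)\le c_k(Y)$ for all $k$. By \cite{Hut,CCFHR}, a concave domain $X$ with weights $w_1,\dots,w_p$ has
\begin{equation}\label{eq:ech}
c_k(X)=\max\Bigl\{\sum_iw_ix_i\ \Big|\ x_i\in\mathbb Z_{\ge0},\ \ \sum_i\frac{x_i(x_i+1)}2\le k\Bigr\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ech}]
Part (i) follows from the first fact and Theorem~\ref{thm:decide}.

For (ii) we reduce from the NP-complete subset sum problem \cite{Ka}: given positive integers $w_1\ge\dots\ge w_p$ and $t$, decide whether some of the $w_i$ have sum $t$. Let $X$ be the concave domain \eqref{eq:realize} with these weights. Its polygon has at most $p+2$ vertices and is computable in polynomial time. Put
$$
C=\sum_i\frac{w_i(w_i-1)}2,\qquad k=C+t .
$$
For all integers $w$ and $x$,
$$
wx=\frac{x(x+1)}2+\frac{w(w-1)}2-\frac{(x-w)(x-w+1)}2 .
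$$
The last fraction is nonnegative, and vanishes exactly when $x\in\{w-1,w\}$. Hence \eqref{eq:ech} gives $c_k(X)\le k+C$. Equality holds if and only if we can choose $x_i\in\{w_i-1,w_i\}$ with $\sum x_i(x_i+1)/2=k$. For such a choice,
$$
\sum_i\frac{x_i(x_i+1)}2=C+\sum_{i\,:\,x_i=w_i}w_i .
$$
So $c_k(X)=k+C$ exactly when some of the $w_i$ have sum $t$.
\end{proof}

\begin{rmk}
The ECH capacities of $E(a,b)$ are the numbers $ia+jb$, for integers $i,j\ge0$, listed in nondecreasing order with repetitions \cite{Hut}. So for positive integers $a,b,a',b'$, Theorem~\ref{thm:ech}~(i) decides in polynomial time whether
$$
\#\{(i,j)\in\mathbb Z^2_{\ge0}\mid ia+jb\le t\}\ \ge\ \#\{(i,j)\in\mathbb Z^2_{\ge0}\mid ia'+jb'\le t\}
$$
for every integer $t\ge0$, although the two sides are quasipolynomials whose periods may be exponentially large.\er
\end{rmk}

\end{document}
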